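\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\A{\mathcal A}
\def\Re{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\begin{document}

\title[Summability along van der Corput sets]{The optimal summability criterion for van der Corput sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson and Lesigne proved that $D$ is a van der Corput set if and only if every probability measure $\sigma$ on the circle with $\sum_{d\in D}|\widehat\sigma(d)|<\infty$ is continuous. We show that $|\widehat\sigma(d)|$ can be replaced by a nondecreasing function $\Phi(|\widehat\sigma(d)|)$, with $\Phi(0)=0$, exactly when $\Phi$ dominates a power near $0$. We also find all the possible rates of decay of $\mu(A\cap T^dA)$ along van der Corput sets and along sets of recurrence. In particular, a van der Corput set need not be a set of strong recurrence. We prove further that every van der Corput set contains one which is not enhanced, and that the polynomial Szemer\'edi theorem holds along a set which is not van der Corput.
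\end{abstract}
\maketitle

\section*{Introduction}

This paper is about how small a positive-definite sequence with positive mean can be along a set on which it is not allowed to vanish.

By a m.p.s. we mean an invertible probability measure preserving system $(X,\A,\mu,T)$. A set $D\subset\N=\{1,2,\ldots\}$ is a \emph{set of recurrence} if, for every m.p.s. and every $A$ with $\mu(A)>0$, some $d\in D$ satisfies $\mu(A\cap T^dA)>0$. An infinite set $D$ is a set of \emph{strong recurrence} if $\limsup_{d\in D}\mu(A\cap T^dA)$ is always positive, and a set of \emph{nice recurrence} if this upper limit is always at least $\mu(A)^2$.

The set $D$ is a \emph{van der Corput set} (vdC set) if the uniform distribution mod $1$ of $(x_{n+d}-x_n)_n$ for all $d\in D$ forces that of $(x_n)$. By the work of Kamae and Mend\`es France \cite{KMF} and of Ruzsa \cite{R}, this happens exactly when no positive measure $\sigma$ on $\T=\R/\Z$ with $\widehat\sigma=0$ on $D$ has an atom at $0$. Every vdC set is thus a set of recurrence. Bergelson and Lesigne \cite[Theorem 1.32]{BL} sharpened the spectral characterization: if $D$ is a vdC set and $\sigma$ has an atom, then
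\begin{equation}\label{BLcrit}
\sum_{d\in D}|\widehat\sigma(d)|=+\infty.
\end{equation}
They also introduced \emph{enhanced vdC sets}. By \cite[Theorem 2.1]{BL}, these are the infinite sets along which the Fourier transform of a positive measure with an atom never tends to zero. They asked whether some vdC set fails to be enhanced (Question 1 of \cite{BL}), and whether there is an inclusion between vdC sets and sets of strong recurrence (Question 6).

Much is known about recurrence without the vdC property. Bourgain \cite{B} found a set of recurrence which is not vdC. Mountakis \cite{M} obtained a set of strong recurrence which is not vdC, and this settles one half of Question 6. Recently Farhangi \cite{Fa} constructed, for each $s>2$, a set which is not vdC and along which $\limsup\mu(A\cap T^dA)\geq\mu(A)^s$ always holds. For $s=2$ this is impossible, by a theorem of Farhangi and Rodr\'iguez Mart\'in \cite{FR}.

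In the other direction, Forrest \cite{Fo} constructed a set of recurrence which is not a set of strong recurrence. Griesmer \cite{G} found such a set inside every set all of whose translates are sets of recurrence, and he asked whether there is one inside every set of recurrence. We know of no earlier answer to Question 1, or to the other half of Question 6.

The following results are proved below.
\begin{itemize}
\item One can replace $|\widehat\sigma(d)|$ by $\Phi(|\widehat\sigma(d)|)$ in (\ref{BLcrit}) if and only if $\Phi(t)\geq t^C$ near $0$, for some $C$. The threshold stays the same if only atoms of mass at least $a$ are considered, for any fixed $a<1/2$. At $a=1/2$ it jumps to $\exp(-C/t)$ (Theorem \ref{main}).
\item For any $a<1/2$ and any nonincreasing sequence $\omega_m=m^{-o(1)}$, there are a vdC set $\{d_1<d_2<\cdots\}$ and a set $A$ of measure $a$ with $\mu(A\cap T^{d_m}A)\leq\omega_m$ for all $m$. Polynomial decay is impossible along any set of recurrence (Corollary \ref{rates}). This answers Question 1 and completes the answer to Question 6, with the optimal rate.
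\item \emph{Every} vdC set contains a vdC set which is not enhanced. Every set of nice recurrence contains a vdC set which is not a set of strong recurrence (Theorem \ref{hered}). This answers Griesmer's question for sets of nice recurrence, such as the squares.
\item There is a set which is not vdC and along which the polynomial Szemer\'edi theorem holds on average, even for nilpotent groups of transformations (Theorem \ref{multi}). This extends the theorems of Bourgain and Mountakis to multiple recurrence.
\end{itemize}

The sufficiency of the conditions on $\Phi$ is easy, and the work lies in the examples. Several of our tools are borrowed. Sets of integers modelled on Hamming balls and placed at separated scales go back to K\v r\'i\v z \cite{K} and Forrest \cite{Fo}. Coordinates given by the Chinese remainder theorem appear in \cite{B} and \cite{Fa}, and the Gaussian tail estimate of Subsection \ref{div} is used in \cite{Fa}. We thin out our sets by random sampling, as Alon and Roichman \cite{AR} do. To obtain the vdC property we add the following observation: the mean of a positive-definite function over a noisy Hamming ball is a bounded analytic function of the noise level, and so it can be extrapolated from weak noise to total noise.

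We write $e(x)=\exp(2\pi ix)$ and $\widehat\sigma(d)=\int e(dx)\,\mathrm d\sigma(x)$, and $\|x\|$ is the distance from $x$ to the nearest integer.

\section{The optimal spectral characterization}

\subsection{Definitions and statements}
For $E\subset\N$, let
$$
\lambda(E):=\sup\{\sigma(\{0\}):\ \sigma\text{ is a probability measure on }\T,\ \widehat\sigma=0\text{ on }E\}.
$$
Thus $D$ is a vdC set if and only if $\lambda(D)=0$. The quantity $\lambda(E)$ does not increase when $E$ grows, and pushing measures forward by $x\mapsto qx$ shows that $\lambda(qE)\leq\lambda(E)$. A vdC set has finite subsets with $\lambda$ arbitrarily small, because $\sigma\mapsto\sigma(\{0\})$ is upper semicontinuous on the weak$^*$ compact set of probability measures.

If $A$ has positive measure in a m.p.s., we denote by $\sigma_A$ the probability measure with $\widehat\sigma_A(d)=\mu(A\cap T^dA)/\mu(A)$. The mean ergodic theorem gives $\sigma_A(\{0\})\geq\mu(A)$.

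A \emph{gauge} is a nondecreasing function $\Phi:[0,1]\to[0,+\infty)$ with $\Phi(0)=0$. For $0<a\leq1/2$ and $0<t\leq 1$ we put
$$
\ell_a(t):=\begin{cases}\log(1/t)&\text{if }a<1/2,\\ 1/t&\text{if }a=1/2,\end{cases}
$$
and we agree that $\exp(-C\ell_a(0))=0$ for $C>0$. On $(0,1/2]$ we have $\ell_a\geq\log2$, and $\ell_a(ct)/\ell_a(t)$ is bounded for each fixed $c\in(0,1]$.

\begin{theorem}\label{main}
Let $\Phi$ be a gauge and $0<a\leq1/2$. The following statements are equivalent.
\begin{enumerate}
\item[(G1)] For every vdC set $D$ and every probability measure $\sigma$ with an atom of mass at least $a$, we have $\sum_{d\in D}\Phi(|\widehat\sigma(d)|)=+\infty$.
\item[(G2)] For every set of recurrence $D$, every m.p.s. and every $A$ with $\mu(A)\geq a$, we have $\sum_{d\in D}\Phi(\mu(A\cap T^dA))=+\infty$.
\item[(G3)] The conclusion of {\rm(G2)} holds for every vdC set $D$.
\item[(G4)] There is $C>0$ such that $\Phi(t)\geq\exp(-C\ell_a(t))$ for all small $t>0$.
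\end{enumerate}
\end{theorem}

The range $a>1/2$ is of no interest, since $|\widehat\sigma(d)|$ and $\mu(A\cap T^dA)$ are then at least $2a-1$ for all $d$.

\begin{corollary}[Spectral characterization]
Let $\Phi$ be a gauge. The equivalence
\begin{quote}
$D$ is a vdC set if and only if every probability measure $\sigma$ with $\sum_{d\in D}\Phi(|\widehat\sigma(d)|)<+\infty$ is continuous
\end{quote}
holds for all $D\subset\N$ exactly when there is $C>0$ such that $\Phi(t)\geq t^C$ for all small $t$.
\end{corollary}

Indeed, the ``if'' part of the equivalence holds for every gauge, and the ``only if'' part says that (G1) holds for all $a<1/2$.

\begin{corollary}[Rates of decay]\label{rates}
Let $0<a\leq1/2$ and let $(\omega_m)$ be a nonincreasing sequence in $(0,1/2]$. There exist a vdC set $\{d_1<d_2<\cdots\}$, a m.p.s. and a set $A$ such that
$$
\mu(A)=a\qquad\text{and}\qquad\mu(A\cap T^{d_m}A)\leq\omega_m\quad\text{for all }m
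$$
if and only if $\liminf_{m}\ell_a(\omega_m)/\log m=0$. The same is true with ``set of recurrence'' in place of ``vdC set''.
\end{corollary}

When $\omega_m\to0$, such a vdC set is not a set of strong recurrence, and the measure $\sigma_A$ shows that it is not enhanced. Theorem \ref{main} and Corollary \ref{rates} are proved in Subsection \ref{end}.

\subsection{Divergent series}\label{div}
The first lemma is a quantitative form of (\ref{BLcrit}).

\begin{lemma}\label{correct}
Let $D\subset\N$, and let $\sigma\neq0$ be a finite positive measure such that $S:=\sum_{d\in D}|\widehat\sigma(d)|$ is finite. Then $\lambda(D)\geq\sigma(\{0\})/(\sigma(\T)+2S)$.
\end{lemma}

\begin{proof}
Add to $\sigma$ the measure with nonnegative density $2S-2\Re\sum_{d\in D}\widehat\sigma(d)e(-dx)$. The result has mass $\sigma(\T)+2S$, and its Fourier transform vanishes on $D$.
\end{proof}

\begin{proposition}\label{lower}
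Let $C>0$, let $\sigma$ be a probability measure on $\T$, and let $A$ be a set of positive measure in a m.p.s.
\begin{enumerate}
\item If $D$ is a vdC set and $\sigma$ has an atom, then $\sum_{d\in D}|\widehat\sigma(d)|^C=+\infty$.
\item If $D$ is a set of recurrence, then $\sum_{d\in D}\mu(A\cap T^dA)^C=+\infty$.
\item If $D$ is a set of recurrence and $\sigma$ has an atom of mass at least $1/2$, then $\sum_{d\in D}\exp(-C/|\widehat\sigma(d)|)=+\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $C$ is an integer and, after a translation, that the atom is at $0$. For (1), apply Lemma \ref{correct} to the $C$-th convolution power of $\sigma$.

For (2), the $C$-th Cartesian power of the system reduces us to the case $C=1$, which is noted in \cite{BL}. If the series converges, choose $q$ so that its terms with $d\geq q$ have sum less than $\mu(A)$. The set $B=A\setminus\bigcup_{d\in D,\,d\geq q}T^dA$ has positive measure. In the product of $X$ with the rotation on $\Z/q\Z$, the set $B\times\{0\}$ has no return time in $D$, which is a contradiction.

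For (3), write $\sigma=(\delta_0+\sigma')/2$, where $\sigma'$ is a probability measure. Let $(Y_n)_{n\in\Z}$ be a centered stationary Gaussian process with covariance $\Re\widehat{\sigma'}$. The variance of $Y_0+Y_d$ is $4\Re\widehat\sigma(d)\leq4|\widehat\sigma(d)|$. Hence, for $u=\sqrt{2C}$,
$$
\P(Y_0>u,\ Y_d>u)\leq\P(Y_0+Y_d>2u)\leq\exp(-C/|\widehat\sigma(d)|).
$$
Now apply (2), with exponent $1$, to the shift and the event $\{Y_0>u\}$.
\end{proof}

\subsection{An extrapolation inequality}
The next lemma is a discrete version of the classical two-constants theorem. Its two cases are the source of the two thresholds in Theorem \ref{main}. For a power series $F(z)=\sum_{s\geq0}f_sz^s$ we write $\|F\|_1=\sum_s|f_s|$.

\begin{lemma}\label{extra}
Let $0<r\leq1$, $0<\kappa<1$ and $0<\epsilon\leq1/6$. There exist $t_0,\ldots,t_J\in[\epsilon,2\epsilon]$ and $L\geq J+1$ such that, with $z_j=r(1-t_j)$, every $F$ with $\|F\|_1<+\infty$ satisfies
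$$
|F(0)|\leq\kappa\|F\|_1+L\max_j|F(z_j)|.
$$
Moreover $L\leq\epsilon^{-C}$ if $r<1$, and $L\leq\exp(C/\epsilon)$ if $r=1$, where $C$ depends only on $r$ and $\kappa$.
\end{lemma}

\begin{proof}
Let $J$ be the least positive integer with $(r(1-\epsilon))^J\leq\kappa$, and let $t_j=\epsilon(1+j/J)$. The Blaschke product $B(z)=\prod_{j=0}^J(z-z_j)/(1-z_jz)$ has modulus $1$ on the unit circle, and $|B(0)|=\prod_jz_j\leq\kappa$. By the residue theorem,
$$
\frac1{2\pi i}\int_{|z|=1}\frac{B(0)F(z)}{zB(z)}\,\mathrm dz=F(0)+\sum_{j=0}^J\frac{B(0)}{z_jB'(z_j)}F(z_j).
$$
The left side has modulus at most $\kappa\|F\|_1$. Since $|B(0)|\leq z_j$, the coefficient of $F(z_j)$ has modulus at most $\prod_{k\neq j}(1-z_kz_j)/|z_k-z_j|$. Also
$$
\prod_{k\neq j}|z_k-z_j|=\Big(\frac{r\epsilon}J\Big)^Jj!\,(J-j)!\geq\Big(\frac{r\epsilon}{2J}\Big)^JJ!\geq\Big(\frac{r\epsilon}6\Big)^J.
$$
If $r<1$, then $J\leq1+\log\kappa/\log r$, and we take $L=(J+1)(6/(r\epsilon))^J$. If $r=1$, then $J\leq1+\epsilon^{-1}\log(1/\kappa)$ and $1-z_kz_j\leq4\epsilon$, and we take $L=(J+1)24^J$.
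\end{proof}

\subsection{Blocks}
All our constructions are assembled from finite pieces.

\begin{definition}
A \emph{block} is a pair $(E,\beta)$, where $E$ is a nonempty finite subset of $\N$ and $\beta$ is a random variable taking finitely many values, all rational and in $[0,1]$.
\end{definition}

\begin{lemma}\label{glue}
Let $(\eta_k)$ be a sequence in $(0,1]$, and suppose that a block is attached to each pair $(k,q)\in\N^2$. There exist positive integers $q_k$ and a random variable $\alpha$ in $\T$ with the following properties, where $(E_k,\beta_k)$ is the block attached to $(k,q_k)$.
\begin{enumerate}
\item The sets $D_k:=q_kE_k$ satisfy $\max D_k<\min D_{k+1}$.
\item For every $d\in E_k$ and every $1$-Lipschitz function $f:\T\to\R$, we have $|\E f(q_kd\alpha)-\E f(d\beta_k)|\leq\eta_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_1=1$. Given $q_k$, let $Q_k$ be a common denominator of the values of $\beta_k$, and let $q_{k+1}$ be a multiple of $q_kQ_k$ larger than $2q_k\max E_k/\eta_k$. This gives (1). Take the $\beta_j$ independent and put $\alpha=\sum_j\beta_j/q_j$. In the resulting series for $q_kd\alpha$, the terms with $j<k$ are integers and the term $j=k$ is $d\beta_k$. The other terms have sum at most $2q_kd/q_{k+1}\leq\eta_k$.
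\end{proof}

To a random variable $\alpha$ with law $\tau$ we associate the m.p.s. $T(y,x)=(y,x+y)$ on $\T^2$, where $\mu$ is the product of $\tau$ with Lebesgue measure. For $a\leq1/2$, the set $A=\T\times[0,a)$ satisfies
\begin{equation}\label{tent}
\mu(A)=a,\qquad\mu(A\cap T^dA)=\E\,(a-\|d\alpha\|)_+.
\end{equation}
Note that the function $x\mapsto(a-\|x\|)_+$ is $1$-Lipschitz.

\subsection{Construction of small blocks}

\begin{proposition}\label{small}
Let $0<a\leq1/2$ and $0<\kappa<1$. There is $C=C(a,\kappa)$ such that, for every $\epsilon\in(0,1/2]$, some block $(E,\beta)$ satisfies
$$
|E|\leq\exp(C\ell_a(\epsilon)),\qquad\lambda(E)\leq\kappa,\qquad\max_{d\in E}\E\,(a-\|d\beta\|)_+\leq\epsilon.
$$
\end{proposition}

\begin{proof}
It is enough to treat $\epsilon\leq1/6$ and to obtain the last two inequalities with $2\kappa$ and $3\epsilon$ on the right.

\smallskip
\emph{Step 1: one coordinate.} For a large prime $p$, let $w_p$ be the uniform probability measure on
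$$
I_p:=\{x\in\Z/p\Z:\ \|x/p\|\geq a-1/p\}.
$$
This set is nonempty and symmetric, and it does not contain $0$. Suppose that $a<1/2$. Then $|I_p|/p\to b:=1-2a>0$. A sum of a given number of distinct $p$-th roots of unity has the largest modulus when the roots are consecutive. So the nontrivial Fourier coefficients of $w_p$ have modulus at most
$$
\frac{\sin(\pi|I_p|/p)}{|I_p|\sin(\pi/p)},\quad\text{which tends to}\quad\frac{\sin\pi b}{\pi b}<1.
$$
Hence there is $r=r(a)\in(0,1)$ which bounds them for all large $p$. If $a=1/2$ we take $r=1$. Let $J$, $t_j$, $z_j$ and $L$ be given by Lemma \ref{extra}.

\smallskip
\emph{Step 2: product measures.} Put $n=\max\{n_0,\lceil(L/(\kappa\epsilon))^4\rceil\}$, where $n_0$ is a large integer depending only on $a$. Then
\begin{equation}\label{sizes}
\epsilon\geq n^{-1/4},\qquad\kappa/L\geq n^{-1/4},\qquad J+1\leq n,\qquad 2n^3\leq\exp(C\ell_a(\epsilon))
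\end{equation}
for some $C=C(a,\kappa)$. Let $p_1,\ldots,p_n$ be the first $n$ primes larger than $n$, and let $Q$ be their product. They are among the first $2n$ primes, so $Q\leq(2n)^{2n}$ by Chebyshev's estimate. We identify $\Z/Q\Z$ with $\prod_i\Z/p_i\Z$ and define
$$
\nu_j:=\bigotimes_{i=1}^n\big((1-t_j)w_{p_i}+t_ju_{p_i}\big)\qquad(0\leq j\leq J),
$$
where $u_p$ is the uniform probability measure on $\Z/p\Z$. A character $x\mapsto e(x\xi/Q)$ is a product of characters of the factors. Let $s(\xi)$ be the number of these which are nontrivial. By Step 1,
\begin{equation}\label{nuhat}
\widehat\nu_j(\xi):=\sum_x\nu_j(x)e(x\xi/Q)=c_\xi\,z_j^{s(\xi)},
\end{equation}
where $c_\xi$ does not depend on $j$, $|c_\xi|\leq1$ and $c_0=1$.

Call $x\in\Z/Q\Z$ \emph{good} if $x\bmod p_i\notin I_{p_i}$ for at most $3\epsilon n$ indices $i$. The set of good points is symmetric and does not contain $0$. Since $t_j\leq2\epsilon$, Hoeffding's inequality shows that its complement has $\nu_j$-measure at most $\exp(-2\epsilon^2n)$.

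\smallskip
\emph{Step 3: sampling.} For each $j$, choose independent points $x_{j,1},\ldots,x_{j,n^2}$ with law $\nu_j$. We want all these points to be good and to satisfy
\begin{equation}\label{sample}
\Big|\frac1{n^2}\sum_{m=1}^{n^2}e(x_{j,m}\xi/Q)-\widehat\nu_j(\xi)\Big|\leq\frac\kappa L\qquad\text{for all $j$ and $\xi$}.
\end{equation}
Apply Hoeffding's inequality to the real and imaginary parts and use (\ref{sizes}). The probability of failure is at most
$$
n^3\exp(-2\sqrt n)+4n(2n)^{2n}\exp(-n^{3/2}/4),
$$
which is less than $1$ if $n_0$ is large. Fix a successful choice and view the $x_{j,m}$ as integers in $[1,Q-1]$. Let $E$ consist of all the numbers $x_{j,m}$ and $Q-x_{j,m}$, and let $\beta$ be uniform on $\{1/p_1,\ldots,1/p_n\}$. Then $|E|\leq2n^3$. Every $d\in E$ is good, so
$$
\E\,(a-\|d\beta\|)_+\leq1/n+3\epsilon a\leq3\epsilon.
$$

\smallskip
\emph{Step 4: the bound on $\lambda(E)$.} Let $\sigma$ be a probability measure with $\widehat\sigma=0$ on $E$, hence also on $-E$. For $\xi\in\Z/Q\Z$, put
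$$
b_\xi:=\int_\T\Big|\frac1Q\sum_{u=0}^{Q-1}e\big(u(\theta-\xi/Q)\big)\Big|^2\mathrm d\sigma(\theta)
=\frac1Q\sum_{|d|<Q}\Big(1-\frac{|d|}Q\Big)\widehat\sigma(d)\,e(-d\xi/Q).
$$
We have $b_\xi\geq0$ and $b_0\geq\sigma(\{0\})$. For $0\leq x<Q$,
$$
\sum_\xi b_\xi\,e(x\xi/Q)=\Big(1-\frac xQ\Big)\widehat\sigma(x)+\frac xQ\,\widehat\sigma(x-Q).
$$
Thus $\sum_\xi b_\xi=1$, and the last expression vanishes at every $x_{j,m}$. By (\ref{nuhat}) and (\ref{sample}), the polynomial $F(z)=\sum_\xi b_\xi c_\xi z^{s(\xi)}$ satisfies $|F(z_j)|\leq\kappa/L$ for all $j$. Since $\|F\|_1\leq1$ and $F(0)=b_0$, Lemma \ref{extra} gives $\sigma(\{0\})\leq2\kappa$.
\end{proof}

\subsection{End of the proofs}\label{end}

\begin{proposition}\label{constr}
Let $0<a\leq1/2$. There are constants $C_k$ with the following property. For every sequence $(\epsilon_k)$ in $(0,1/2]$, there exist a vdC set $D=\bigcup_kD_k$ with $\max D_k<\min D_{k+1}$, a m.p.s. and a set $A$ of measure $a$, such that
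$$
|D_k|\leq\exp(C_k\ell_a(\epsilon_k))\qquad\text{and}\qquad\mu(A\cap T^dA)\leq\epsilon_k\quad\text{for }d\in D_k.
$$
\end{proposition}

\begin{proof}
Attach to $(k,q)$ the block of Proposition \ref{small} with parameters $1/(k+1)$ and $\epsilon_k/2$. Apply Lemma \ref{glue} with $\eta_k=\epsilon_k/2$, and then (\ref{tent}). The set $D$ is vdC because $\lambda(D)\leq\lambda(q_kE_k)\leq1/(k+1)$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (G4). Then $\Phi$ is positive on $(0,1]$. So if a series $\sum_d\Phi(t_d)$ converges, then $t_d\to0$, and $\sum_d\exp(-C\ell_a(t_d))$ converges too. For $a<1/2$, statements (G1) and (G2) now follow from parts (1) and (2) of Proposition \ref{lower}. For $a=1/2$ both follow from part (3); to get (G2), apply it to $\sigma_A$ and note that $\widehat\sigma_A(d)\leq2\mu(A\cap T^dA)$. Statement (G2) implies (G3), since vdC sets are sets of recurrence.

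Suppose that (G4) fails. For each $k$ we can then choose $t_k\in(0,1/2]$ with
$$
\Phi(t_k)\exp(C_k\ell_a(at_k))\leq2^{-k}.
$$
Apply Proposition \ref{constr} with $\epsilon_k=at_k$. For $d\in D_k$ we have $\mu(A\cap T^dA)\leq\widehat\sigma_A(d)\leq t_k$, and therefore
$$
\sum_{d\in D}\Phi(\mu(A\cap T^dA))\leq\sum_{d\in D}\Phi(|\widehat\sigma_A(d)|)\leq\sum_k|D_k|\Phi(t_k)\leq1.
$$
So (G1) and (G3) fail.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rates}]
If the lower limit is positive, then the series $\sum_m\exp(-C\ell_a(\omega_m))$ converges for large $C$. By (G2), no set of recurrence has the stated property.

If it is zero, choose integers $m_k\geq2m_{k-1}$ with $\exp(C_k\ell_a(\omega_{m_k}))\leq m_k/2$, and apply Proposition \ref{constr} with $\epsilon_k=\omega_{m_k}$. If $d_m\in D_k$, then $m\leq\sum_{j\leq k}m_j/2\leq m_k$. Hence $\mu(A\cap T^{d_m}A)\leq\omega_{m_k}\leq\omega_m$.
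\end{proof}

\begin{remark}
Theorem \ref{main} holds for subsets of $\Z^k\setminus\{0\}$, which is the setting of \cite{BL}. In Lemma \ref{correct} one keeps a single element of each pair $\pm d$, and in Proposition \ref{lower} one uses $(\Z/q\Z)^k$. The examples are carried over by the map $d\mapsto(d,0,\ldots,0)$, which preserves the vdC property \cite[Corollary 1.15]{BL}.
\end{remark}

\section{Van der Corput sets which are not enhanced}

\subsection{Statement and a dichotomy}
If no rate is asked for, examples can be found inside any prescribed vdC set.

\begin{theorem}\label{hered}
Every vdC set $R\subset\N$ contains a vdC set $D$ which is not enhanced. If $R$ is a set of nice recurrence, then $D$ can be chosen so that, for some m.p.s. and some set $A$ of measure $1/2$, we have $\mu(A\cap T^dA)\to0$ as $d\to+\infty$ in $D$.
\end{theorem}

For a finitely supported probability measure $\nu$ on $\N$, let $f_\nu(\theta)=\sum_d\nu(d)\cos2\pi d\theta$. Say that $R$ has property (N) if, for every $\eta>0$, some such $\nu$ supported in $R$ satisfies $f_\nu\geq-\eta$ everywhere. The separation argument in the next lemma is that of Ruzsa \cite{R}.

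\begin{lemma}\label{dich}
\begin{enumerate}
\item If $R$ has {\rm(N)}, so does $\{d:qd\in R\}$ for every $q\in\N$.
\item If $R$ does not have {\rm(N)}, there are $\eta>0$ and a symmetric probability measure $\sigma$ with $\widehat\sigma\leq-\eta$ on $R$.
\item Sets of nice recurrence have {\rm(N)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $f_\nu\geq-\eta$, then
$$
\sum_d\nu(qd)\cos2\pi d\theta=\frac1q\sum_{j=0}^{q-1}f_\nu\Big(\frac{\theta+j}q\Big)\geq-\eta.
$$
Taking $\theta=0$ also gives $\sum_d\nu(qd)\geq1/q-\eta$. Normalize the measure $d\mapsto\nu(qd)$ and let $\eta\to0$.

(2) For some $\eta>0$, the convex set of all functions $f_\nu+\eta$, with $\nu$ supported in $R$, is disjoint from the open cone of strictly positive continuous functions on $\T$. The Hahn--Banach theorem gives a probability measure $\sigma$ with $\int(f_\nu+\eta)\,\mathrm d\sigma\leq0$ for all such $\nu$. Symmetrize $\sigma$ and take for $\nu$ the point masses.

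(3) By \cite[Theorem 2.2]{FR}, every real positive-definite sequence has nonnegative supremum on a set of nice recurrence. This rules out the conclusion of (2).
\end{proof}

\subsection{Blocks inside a given set}
We can no longer choose the arithmetic structure of the block. Property (N) takes its place, by making the coefficients of the relevant power series almost nonnegative.

\begin{proposition}\label{inside}
If $R$ has {\rm(N)} and $0<\kappa<1/8$, there is a block $(E,\beta)$ with $E\subset R$, $\lambda(E)\leq8\kappa$ and $\max_{d\in E}\E\,(\frac12-\|d\beta\|)\leq\kappa$.
\end{proposition}

\begin{proof}
For $|z|<1$ and $y\in\T^n$, let
$$
W_z(y):=\sum_{m\in\Z^n}(-z)^{|m|}\cos2\pi(m\cdot y),\qquad h(y):=\frac1n\sum_{i=1}^n\Big(\frac12-\|y_i\|\Big),
$$
where $|m|=\sum_i|m_i|$. For real $z$, the function $W_z$ is a product of $n$ Poisson kernels. It is thus a probability density for which the $y_i$ are i.i.d., and their law tends to the point mass at $1/2$ as $z\to1$. Choose $\epsilon\leq1/6$, independent of $n$, such that $\int hW_z\leq\kappa/2$ for $1-3\epsilon\leq z<1$. Put $\chi=(2h/\kappa-1)_+$. Since $h$ has variance at most $1/n$, we have $\int\chi W_z\leq2/(\kappa\sqrt n)$ for these $z$.

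Let $z_0,\ldots,z_J$ and $L$ be given by Lemma \ref{extra} with $r=1$. Put $\rho=1-\epsilon$, so that $\rho z_j\geq1-3\epsilon$. Fix $n$ so large that the nonnegative continuous function
$$
H:=W_{-\rho}+\frac L\kappa\,\chi\sum_{j=0}^JW_{\rho z_j}
$$
has integral at most $2$. Next choose $0<\eta\leq\kappa$ with $2\eta\sum_m\rho^{|m|}\leq1$, and $\nu$ supported in $R$ with $f_\nu\geq-\eta$.

Multiplication by $d\geq1$ preserves Lebesgue measure on $\T^n$. So the continuous function $y\mapsto\sum_d\nu(d)H(dy)$ has integral at most $2$, and there is a point $y$ with rational coordinates such that
\begin{equation}\label{goodpoint}
\sum_d\nu(d)H(dy)\leq3.
\end{equation}
Let $E=\{d:\nu(d)>0,\ h(dy)\leq\kappa\}$, and let $\beta=y_i\in[0,1)$ with $i$ chosen uniformly. Then $\E\,(\frac12-\|d\beta\|)=h(dy)\leq\kappa$ for $d\in E$.

Let $\sigma$ be a probability measure with $\widehat\sigma=0$ on $E$. For $|z|\leq1$ define
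$$
F(z):=\sum_d\nu(d)\,\Re\widehat\sigma(d)\,W_{\rho z}(dy)=\sum_{m\in\Z^n}b_m(-\rho z)^{|m|},
$$
where
$$
b_m=\frac12\int_\T\big(f_\nu(\theta+m\cdot y)+f_\nu(\theta-m\cdot y)\big)\,\mathrm d\sigma(\theta)\geq-\eta.
$$
Since $|b_m|\leq b_m+2\eta$, inequality (\ref{goodpoint}) gives $\|F\|_1\leq F(-1)+1\leq4$. Only those $d$ with $\nu(d)>0$ and $d\notin E$ contribute to $F$, and they satisfy $\chi(dy)\geq1$. So (\ref{goodpoint}) also gives $|F(z_j)|\leq3\kappa/L$. Finally $F(0)=\int f_\nu\,\mathrm d\sigma\geq\sigma(\{0\})-\eta$. By Lemma \ref{extra}, $\sigma(\{0\})\leq\eta+4\kappa+3\kappa\leq8\kappa$. Thus $\lambda(E)\leq8\kappa<1$, and in particular $E$ is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hered}]
Suppose first that $R$ has (N), as sets of nice recurrence do. Attach to $(k,q)$ the block given by Proposition \ref{inside} for the set $\{d:qd\in R\}$ and $\kappa=1/(9k)$. Lemma \ref{glue}, with $\eta_k=1/k$, gives a set $D=\bigcup_kD_k\subset R$ with $\lambda(D)=0$. By (\ref{tent}) with $a=1/2$, we have $\mu(A\cap T^dA)\leq2/k$ for $d\in D_k$. The measure $\sigma_A$ shows that $D$ is not enhanced.

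Suppose now that the vdC set $R$ does not have (N), and take $\sigma$ and $\eta$ from Lemma \ref{dich}. If a union of two sets is vdC, then one of them is vdC (\cite{R}, \cite[Corollary 1.12]{BL}). Repeated bisection therefore gives nested closed intervals $I_k\subset[-1,-\eta]$, shrinking to a point $-c<0$, such that each set $R_k=\{d\in R:\widehat\sigma(d)\in I_k\}$ is vdC. Choose finite sets $D_k\subset R_k$ with $\lambda(D_k)\leq1/k$. Their union $D$ is a vdC set, and $\widehat\sigma(d)\to-c$ along $D$. The measure $\sigma+c\delta_0$ shows that $D$ is not enhanced.
\end{proof}

\section{Van der Corput sets and multiple recurrence}

\subsection{Definition and statement}
For sets of values of polynomials, the vdC property is equivalent to multiple recurrence (see the introduction of \cite{BL}). For general sets, even a very strong form of multiple recurrence does not imply it.

\begin{definition}
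A \emph{polynomial family of complexity $s$} on a probability space consists of $s$ sequences
$$
\gamma_j(n)=T_{j,1}^{p_{j,1}(n)}\cdots T_{j,s}^{p_{j,s}(n)}\qquad(1\leq j\leq s).
$$
Here the $T_{j,i}$ are invertible measure preserving transformations generating a nilpotent group of class at most $s$, and the $p_{j,i}\in\Z[n]$ have degree at most $s$ and zero constant term.
\end{definition}

By repeating sequences and inserting identity factors, a family of complexity $s$ may be regarded as having any larger complexity.

\begin{theorem}\label{multi}
For every $a<1/2$ there is a set $D=\{d_1<d_2<\cdots\}$ with $\lambda(D)>\max(a,0)$ such that, for every polynomial family $\gamma_1,\ldots,\gamma_s$ and every set $A$ of positive measure,
$$
\liminf_{M\to+\infty}\frac1M\sum_{m=1}^M\mu\big(\gamma_1(d_m)A\cap\cdots\cap\gamma_s(d_m)A\big)>0.
$$
\end{theorem}

An atom of mass $1/2$ is impossible, by part (3) of Proposition \ref{lower}.

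\subsection{Iterated recurrence}
We use Leibman's theorem \cite{L}, which in the commutative case is due to Bergelson and Leibman \cite{BLe}: \emph{for every polynomial family and every $A$ with $\mu(A)>0$, there is $h\geq1$ with $\mu(\bigcap_j\gamma_j(h)A)>0$.} A standard compactness argument makes it uniform.

\begin{lemma}\label{unif}
Given $s$ and $\delta>0$, there are $N$ and $\delta'>0$ such that, for every polynomial family of complexity $s$ and every $A$ with $\mu(A)\geq\delta$, some $h\in\{1,\ldots,N\}$ satisfies $\mu(\bigcap_j\gamma_j(h)A)\geq\delta'$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the free nilpotent group of class $s$ on generators $x_{j,i,k}$, $1\leq i,j,k\leq s$. Every family of complexity $s$ is the image of the sequences $\prod_i\prod_kx_{j,i,k}^{n^k}$ under a measure preserving action of $\Gamma$. Coding orbits by their visits to $A$, we may assume that the action is the shift on $\{0,1\}^\Gamma$ and that $A$ is a fixed cylinder. If the lemma fails, then for every $N$ there is an invariant probability measure $\mu_N$ with $\mu_N(A)\geq\delta$ and $\mu_N(\bigcap_j\gamma_j(h)A)<1/N$ for $1\leq h\leq N$. A weak$^*$ limit point of $(\mu_N)$ contradicts Leibman's theorem.
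\end{proof}

Applying a recurrence theorem again to the intersection it has just produced is a familiar device; see for example \cite{G}. Here each new step uses a scale which depends on all the earlier choices. This lets us control the position of $d\beta$ on the circle.

\begin{proposition}\label{tree}
There are numbers $\rho\in(0,1]$, arbitrarily close to $1$, with the following property. For each $s$ there are $K_s\in\N$ and $c_s>0$ such that, for every $\eta>0$, some block $(E,\beta)$ with $|E|\leq K_s$ satisfies:
\begin{enumerate}
\item $|\E\cos2\pi d\beta+\rho|\leq\eta$ for all $d\in E$;
\item for every $q\in\N$, every polynomial family of complexity $s$ and every $A$ with $\mu(A)\geq1/s$, there is $d\in E$ with $\mu(\bigcap_j\gamma_j(qd)A)\geq c_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ be a short arc centered at $1/2$. Consider the Markov chain $(Z_t)$ on $\T$ which starts at $0$, stays where it is when in $U$, and otherwise jumps to a uniformly distributed point. If $U$ is short enough and then $k$ is large enough, the number $\rho:=-\E\cos2\pi Z_k$ is as close to $1$ as we wish. Fix $U$ and $k$.

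Given $s$, put $\delta_0=1/s$. For $1\leq t\leq k$, let $(N_t,\delta_t)$ be the pair given by Lemma \ref{unif} for $\delta=\delta_{t-1}$. Set $K_s=N_1\cdots N_k$ and $c_s=\delta_k$. Consider the tree of words $(h_1,\ldots,h_t)$ with $0\leq t\leq k$ and $1\leq h_i\leq N_i$. Give distinct labels $\iota(v)\in\{0,1,2,\ldots\}$ to the words $v$ of length less than $k$. For a large integer $M$, define
$$
d_\emptyset=0,\qquad d_{(v,h)}=d_v+hM^{\iota(v)},\qquad E=\{d_v:\ v\text{ has length }k\}.
$$

To prove (1), we define random points $S_v,Y_v\in\T$, starting from $S_\emptyset=0$. If $S_v\in U$, let $Y_v=0$. Otherwise let $Y_v$ be uniform and independent of all earlier choices. Put $S_{(v,h)}=S_v+hY_v$. Since a nonzero integer multiple of a uniform point is uniform, along each branch $(S_v)$ has the law of $(Z_t)$. Represent each $Y_v$ in $[0,1)$ and set
$$
\beta=\sum_v\lfloor MY_v\rfloor M^{-\iota(v)-1}.
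$$
Then $\|M^{\iota(v)}\beta-Y_v\|\leq1/M$, so $\|d_v\beta-S_v\|\leq(N_1+\cdots+N_k)/M$ for every word $v$. This gives (1) when $M$ is large.

To prove (2), note first that for all integers $d,d'$ the sequences $h\mapsto\gamma_j(d+d'h)\gamma_j(d)^{-1}$ again form a polynomial family of complexity $s$. Indeed, if $\gamma(n)=\prod_iT_i^{p_i(n)}$ and $V_i=\prod_{l<i}T_l^{p_l(d)}$, then
$$
\gamma(d+d'h)\gamma(d)^{-1}=\prod_i\big(V_iT_iV_i^{-1}\big)^{p_i(d+d'h)-p_i(d)}.
$$
Let $A_v=\bigcap_j\gamma_j(qd_v)A$, so that $A_\emptyset=A$. Suppose that $v$ has length $t<k$ and $\mu(A_v)\geq\delta_t$. Apply Lemma \ref{unif} to the set $A_v$ and the family $\gamma_j'(h)=\gamma_j(qd_v+qM^{\iota(v)}h)\gamma_j(qd_v)^{-1}$. Since $\bigcap_j\gamma'_j(h)A_v\subset A_{(v,h)}$, we find $h\leq N_{t+1}$ with $\mu(A_{(v,h)})\geq\delta_{t+1}$. After $k$ steps we obtain (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
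Choose $\rho$ as in Proposition \ref{tree} and $0<\eta<1$ with $\rho/(1+\rho+2\eta)>a$. Choose integers $1=L_1<L_2<\cdots$, each dividing the next, with $L_s\geq2^sK_s$ for $s\geq2$. Let $s(k)$ be the largest $s$ such that $L_s$ divides $k$, and put $\eta_k=2^{-k}\eta/(8K_{s(k)})$. Attach to $(k,q)$ the block of Proposition \ref{tree} with parameters $s(k)$ and $\eta_k$. Lemma \ref{glue} gives a set $D=\bigcup_kD_k$ and a random variable $\alpha$.

Let $\tau$ be the symmetrized law of $\alpha$. For $d\in D_k$ we have $|\widehat\tau(d)+\rho|\leq(1+2\pi)\eta_k\leq8\eta_k$, so $\sum_{d\in D}|\widehat\tau(d)+\rho|\leq\eta$. Lemma \ref{correct}, applied to $\tau$ plus a point mass $\rho$ at $0$, gives $\lambda(D)\geq\rho/(1+\rho+2\eta)$.

The sets $D_1,\ldots,D_k$ have altogether at most $\sum_sK_sk/L_s\leq(K_1+1)k$ elements. So $\{d_1,\ldots,d_M\}$ contains $D_k$ for all $k\leq M/(K_1+1)$. Given a polynomial family and a set $A$, take $s$ so large that the family has complexity $s$ and $\mu(A)\geq1/s$. The indices $k$ with $s(k)=s$ have density at least $1/(2L_s)$, and each of the corresponding sets $D_k$ contributes at least $c_s$ to the sum. The lower limit is therefore at least $c_s/(2L_s(K_1+1))$.
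\end{proof}

\subsection{Questions}
For sets without property (N), the proof of Theorem \ref{hered} gives no information on strong recurrence. So Griesmer's question remains open in general, and so does its vdC analogue.

\begin{question}
Does every vdC set contain a vdC set which is not a set of strong recurrence?
\end{question}

The sampling in Proposition \ref{small} controls only single recurrence.

\begin{question}
Does Corollary \ref{rates} hold for sets of multiple recurrence?
\end{question}

\end{document}
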